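# An amplitude-independent multi-detector $\mathcal F$-statistic metric and near-optimal template banks for short-duration non-precessing inspiral signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a single metric that replaces the amplitude-dependent family of multi-detector $\mathcal F$-statistic metrics for short-duration non-precessing inspiral signals. Lattices built on it keep the mismatch below a prescribed small value for every inclination and polarization. We also prove a lower bound on the size of any bank with this property. The two agree to within a factor of $9/8$ on the sky and $1.49$ on the four-dimensional mass and sky space, times a volume ratio that tends to one for long baselines. The existing guarantee, which doubles an averaged metric, can lose factors of $2$ and $4.26$ in template density against the same bound. We further show that the mismatch of a product of a mass bank and a sky grid is at most the sum of their mismatches, whatever the cross terms in the metric. The results are analytic and hold in the limit of small mismatch.

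## I. INTRODUCTION

Inspiralling compact binaries are the main source of signals for ground-based gravitational-wave (GW) detectors. A coherent search filters the data of the whole network against one signal model, and can be more sensitive than a coincidence search [1, 2]. Its templates must cover the sky as well as the masses, so the size of the bank is a large part of its cost.

The detection statistic for such a search is the $\mathcal F$-statistic [3, 4], in which the likelihood is maximized analytically over four amplitude parameters. The remaining parameters are usually covered by a lattice in a mismatch metric [5, 6]. Keppel derived this metric for short-duration non-precessing inspirals [7], building on Refs. [8, 9]. His result is a family of metrics, because the mismatch still depends on the inclination and polarization of the source. Ref. [7] left open how to reduce the family to one metric, and how well the mass and sky dimensions separate.

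Three works bear directly on these questions. The first, by Prix [9], averages the largest and smallest mismatch and shows that twice this average bounds the whole family. The second, by Keppel [10], marginalizes over the amplitude parameters. It also proposes a harmonic-sum power spectral density (PSD) for the mass bank, and separates masses from sky because their correlations were numerically small. The third, by Covas and Prix [11], obtains a marginalized metric for continuous waves. Marginalized metrics describe typical signals and do not bound the mismatch of a given one. The doubled average does, but at the price of halving the design mismatch. None of these works bounds from below the number of templates that the whole family requires.

Sky grids have also been made from time delays alone [2], or by thinning an oversampled grid [12]. Recent placement methods [13, 14] treat the intrinsic parameters, where a single mismatch function is given.

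The observation behind this work is that signals with the same masses and sky position need not be recovered by the same template. A bank therefore does not require a metric that dominates the family. For suitable lattices it only requires a bound on a trace, and that bound is supplied by the mixture of polarizations with the largest metric determinant. We use this to construct banks with a guaranteed mismatch, and we show that no bank can be much smaller.

Section II sets out the signal model and Sec. III the mismatch. Section IV derives the amplitude-independent metric, Sec. V applies it to template placement, Sec. VI separates the masses from the sky, and Sec. VII checks the results on networks that can be treated in closed form.

## II. OBSERVED GW SIGNAL IN A DETECTOR NETWORK

We use the model of Ref. [7] in complex notation. There are $N\ge3$ detectors $Y$ at positions $\vec r_Y$, not all on one line. Their responses are held fixed during the signal, and the sky position $\hat n$ is Earth-fixed. The inner product of detector $Y$, with PSD $S_Y$, is

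$$
\langle x,y\rangle_Y:=4\int_{f_{\rm low}}^{f_{\rm high}}\frac{x^*(f)\,y(f)}{S_Y(f)}\,df. \tag{1}
$$

We take the band to be fixed, and the waveform $h(f;\theta)=|h|e^{-i\Psi}$ to be smooth in the intrinsic parameters $\theta$. These may include aligned spins. For coalescence time $t$, the normalized waveform in detector $Y$ is

$$
u_Y:=\frac{h\,e^{-2\pi i f t_Y}}{\sigma_Y},\qquad \sigma_Y^2:=\langle h,h\rangle_Y,\qquad t_Y:=t-\frac{\vec r_Y\cdot\hat n}{c}. \tag{2}
$$

We write $\mathbb E_Y$ for the frequency average with weight $4|u_Y|^2/S_Y$. The mean frequency is $\bar f_Y:=\mathbb E_Y f$, and the bandwidth $b_Y>0$ is the corresponding standard deviation. We call the waveform *restricted* if the frequency dependence of $|h|$ is independent of $\theta$, as it is for the TaylorF2 model of Ref. [7].

Let $\mathsf F$ be the real $N\times2$ matrix with rows $\sigma_Y(F_+^Y,F_\times^Y)$. The four amplitude parameters $\mathcal A^\mu$ form an arbitrary vector $a\in\mathbb C^2$, and the signal is

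$$
s_Y=z_Yu_Y,\qquad z=\mathsf Fa. \tag{3}
$$

We normalize $\|z\|=1$ and call $z$ the *polarization state*. It lies in the complexification of the real plane $W$ spanned by the columns of $\mathsf F$. The orthogonal projector onto $W$ is $P$. As in Ref. [7], $\mathsf F^{\sf T}\mathsf F$ has diagonal entries $A,B$, off-diagonal entry $C$ and determinant $D$.

The plane $W$ degenerates where $D=0$ [10, 15]. Appendix D shows that this happens nowhere for a generic network of four or more detectors, and at exactly two or six sky positions for a generic network of three. The metric diverges at these positions, but $P$ is smooth in polar coordinates about them. We assume a generic network in this sense and use these coordinates, which replace each such position by a circle. The sky is then a compact surface without boundary on which $P$ is smooth.

The parameters to be covered are denoted $\lambda\in\mathcal P$, with $d:=\dim\mathcal P$. Here $\mathcal P$ is either the sky at fixed $\theta$, or the product of the sky with a compact intrinsic region whose boundary has zero volume. Templates may lie in a slightly larger compact region. Two masses and the sky give $d=4$.

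## III. THE $\mathcal F$-STATISTIC AND ITS MISMATCH

For data $x$, the $\mathcal F$-statistic has the projector form [1, 2, 8]

$$
2\mathcal F=\|P\zeta\|^2,\qquad \zeta_Y:=\langle u_Y,x_Y\rangle_Y. \tag{4}
$$

Let primes denote a template, and let $\chi$ be the diagonal matrix with entries $\chi_Y:=\langle u_Y',u_Y\rangle_Y$. The mismatch $m$ is the fractional loss of $2\mathcal F$ for the noiseless signal (3). At any separation it is

$$
m=1-\|P'\chi z\|^2=\sum_Y|z_Y|^2\left(1-|\chi_Y|^2\right)+\|(1-P')\chi z\|^2. \tag{5}
$$

The first term on the right is the loss in the individual detectors. The second is the power that leaks into the null streams.

Let $\delta$ denote the first-order change under an offset $\Delta=(\Delta t,\Delta\lambda)$, and define

$$
ik_Y:=\langle u_Y,\delta u_Y\rangle_Y,\qquad \Gamma_Y:=\|\delta u_Y\|_Y^2-k_Y^2,\qquad K:=\operatorname{diag}(k_Y). \tag{6}
$$

Then $\chi_Y=1-ik_Y+O(\Delta^2)$ and $1-|\chi_Y|^2=\Gamma_Y+O(\Delta^3)$. For $z=Pz$ we also have $\delta P\,z=(1-P)\delta P\,z$. Equation (5) therefore gives $m=G_z(\Delta)+O(\Delta^3)$, uniformly in $\lambda$ and $z$, where

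$$
G_z(\Delta)=\sum_Y|z_Y|^2\Gamma_Y+\big\|(1-P)(\delta P+iK)z\big\|^2. \tag{7}
$$

This is the metric family of Ref. [7] written as a sum of squares. Its time component is at least $4\pi^2\min_Yb_Y^2>0$. A search maximizes over time, so the relevant form is

$$
g_z(\Delta\lambda):=\min_{\Delta t}G_z(\Delta t,\Delta\lambda). \tag{8}
$$

The minimizing $\Delta t$ is $O(\Delta\lambda)$. Hence the time-maximized mismatch is at most $g_z(\Delta\lambda)+O(\Delta\lambda^3)$.

## IV. AMPLITUDE-INDEPENDENT METRIC DERIVATION

The form $G_z$ is linear in $zz^\dagger$. It therefore extends to a form $G_\varrho$ for every *mixed state* $\varrho$, meaning every convex combination of the matrices $zz^\dagger$. In terms of the mismatch components $m^1,\dots,m^4$ of Ref. [7],

$$
G_\varrho=w_1m^1+w_2m^2+2w_3m^3+2w_4m^4, \tag{9}
$$

where the weights range over the three-dimensional convex set

$$
Aw_1+Bw_2+2Cw_3=1,\qquad w_1,w_2\ge0,\qquad w_3^2+w_4^2\le w_1w_2. \tag{10}
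$$

Actual signals are the states with equality in the last condition.

Both earlier metrics belong to this set. The average metric of Ref. [9] has $\varrho=P/2$, or $w=(B,A,-C,0)/2D$. The marginalized metric of Ref. [10] has $w=(1,1,0,0)/(A+B)$.

Define $g_\varrho$ by projecting out time as in (8), and put $\bar g:=g_{P/2}$. Since $zz^\dagger\le P$, we have $g_z\le2\bar g$. This is the existing guarantee.

We choose instead

$$
g^\star:=g_{\varrho^\star},\qquad \varrho^\star\in\operatorname*{arg\,max}_\varrho\ \det g_\varrho. \tag{11}
$$

For each offset, $g_\varrho(\Delta\lambda)$ is a minimum of linear functions of $\varrho$, so it is concave in $\varrho$. Finding $g^\star$ thus amounts to maximizing the concave function $\ln\det g_\varrho$ of three variables. Strict concavity of $\ln\det$ makes $g^\star$ unique wherever its determinant is positive.

The property we need is

$$
\operatorname{tr}\left[(g^\star)^{-1}g_z\right]\le d\qquad\text{for every }z. \tag{12}
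$$

The argument is that of Kiefer and Wolfowitz for optimal experimental designs [16]. For $0\le s\le1$, concavity gives

$$
g_{(1-s)\varrho^\star+szz^\dagger}\ \ge\ (1-s)g^\star+sg_z .
$$

By maximality, the determinant of the right-hand side is at most $\det g^\star$. Its logarithmic derivative at $s=0$ is $\operatorname{tr}[(g^\star)^{-1}g_z]-d$, which therefore cannot be positive.

Only concavity was used. The same inequality thus holds for the family $g_\varrho+\epsilon g_0$ and its own maximizer, where $g_0$ is any fixed positive definite metric and $\epsilon>0$. We use this version below so that degenerate points need no separate treatment.

## V. APPLICATION TO TEMPLATE PLACEMENT

Inequality (12) allows $g_z$ to exceed $g^\star$ in some directions. We therefore need a lattice $L\subset\mathbb R^d$ whose covering radius is controlled by the trace alone:

$$
\min_{v\in L}q(x-v)\le\tfrac14\operatorname{tr}q\qquad\text{for all }x\in\mathbb R^d\text{ and all positive definite }q. \tag{13}
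$$

Appendix A proves (13) for two lattices:

- the hexagonal lattice $A_2$ with edge $2/\sqrt3$, whose cell volume is $v_2=2/\sqrt3$;
- the lattice $D_4$ of integer vectors with even coordinate sum, whose cell volume is $v_4=2$.

It also shows that no lattice in these dimensions satisfies (13) with a larger cell. In other dimensions, products of $D_4$, $A_2$ and $\mathbb Z$ satisfy (13), and we call their cell volume $v_d$.

The bank for maximal mismatch $\mu$ is built as follows. Fix $\epsilon>0$ and a smooth metric $g_0$ on $\mathcal P$, and put $q_\varrho:=g_\varrho+\epsilon g_0$. Divide $\mathcal P$ into finitely many patches, each inside one chart and with boundary of zero volume. At one point of patch $j$, let $\gamma_j$ be the $q_\varrho$ of largest determinant. By (12) and uniform continuity, the patches can be made so small that

$$
\operatorname{tr}\left[\gamma_j^{-1}q_z(\lambda)\right]\le d(1+\epsilon)
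$$

for every $z$ and every $\lambda$ in a neighbourhood of patch $j$.

In linear coordinates where $\gamma_j$ is the identity, lay down the lattice $\ell L$ with

$$
\ell^2=\frac{4\mu}{d(1+\epsilon)^2}.
$$

By (13), every signal in the patch has a lattice point with $q_z(\Delta\lambda)\le\mu/(1+\epsilon)$. Since $q_z\ge\epsilon g_0$, this point lies within $O(\sqrt\mu)$ of the signal, and we keep all lattice points within that distance of the patch. A small translation of the lattice avoids the circles introduced in Sec. II.

The true mismatch is then at most $\mu/(1+\epsilon)+O(\mu^{3/2})$, which is below $\mu$ once $\mu$ is small. The number of templates is

$$
(1+o(1))\sum_j\frac{\operatorname{vol}(\text{patch }j)\sqrt{\det\gamma_j}}{v_d\,\ell^d}.
$$

The function $\max_\varrho\det q_\varrho$ is continuous in $(\lambda,\epsilon)$. As the patches shrink and $\epsilon\to0$, the sum of the numerators therefore tends to the first of the two volumes

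$$
V^\star:=\int_{\mathcal P}\sqrt{\det g^\star}\,d\lambda,\qquad V^\circ:=\int_{\mathcal P}\max_z\sqrt{\det g_z}\,d\lambda. \tag{14}
$$

Both are finite, because their integrands are continuous on a compact space.

The second volume bounds the size of every bank from below. Appendix B proves this under a condition that excludes exact degeneracies between distant templates. For TaylorF2 waveforms it holds for any four non-coplanar sites, and for coplanar sites unless $W$ is the same at every pair of mirror-image sky positions.

Together these give our main result. Let $\mathcal N_{\min}(\mu)$ be the least number of templates, in any arrangement, such that every signal has time-maximized mismatch at most $\mu$ with one of them. Then

$$
\boxed{\ \frac{\vartheta_d}{\omega_d}\,V^\circ\ \le\ \liminf_{\mu\to0}\mu^{d/2}\mathcal N_{\min}\ \le\ \limsup_{\mu\to0}\mu^{d/2}\mathcal N_{\min}\ \le\ \frac{(d/4)^{d/2}}{v_d}\,V^\star\ } \tag{15}
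$$

and the banks above realize the right-hand side. Here $\omega_d$ is the volume of the unit ball, and $\vartheta_d$ is the least density of a covering of $\mathbb R^d$ by equal balls. Kershner's theorem gives $\vartheta_2=2\pi/\sqrt{27}$ [17]. The simplex bound of Coxeter, Few and Rogers gives $\vartheta_4\ge1.658$ [18].

Table I compares (15) with the best lattice coverings, $A_2$ and $A_4^*$ [6, 19], used with the doubled average metric.

**TABLE I.** Leading coefficient of $\mu^{-d/2}$ in the number of templates. $\bar V$ is the volume of $\mathcal P$ in the metric $\bar g$.

| Space | Lower bound for any bank | This work | Doubled average [9, 10] |
|---|---|---|---|
| Sky, $d=2$ | $0.3849\,V^\circ$ | $0.4330\,V^\star$ | $0.7698\,\bar V$ |
| Masses and sky, $d=4$ | $0.336\,V^\circ$ | $0.5\,V^\star$ | $1.431\,\bar V$ |

Our banks exceed the smallest possible by at most a factor of $\frac98V^\star/V^\circ$ for $d=2$, and $1.49\,V^\star/V^\circ$ for $d=4$.

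The two volumes differ only through $m^4$, which couples the derivatives of the detector responses to those of the phase. Appendix C shows that $V^\star=V^\circ$ when the response derivatives are neglected. For restricted waveforms it shows that $V^\star/V^\circ\to1$ as the baselines grow. On the sky it also gives a bound for every network,

$$
1\le\frac{V^\star}{V^\circ}\le\max_Y\left(1+\frac{\bar f_Y^2}{b_Y^2}\right)^{1/2}. \tag{16}
$$

## VI. SEPARATION OF THE MASS AND SKY DIMENSIONS

A product of a mass bank and a sky grid is attractive because each detector's data need be filtered only once per mass template. In this section the waveform is restricted. Then $P$ and the time and sky block of $G_z$ are independent of $\theta$, so one sky grid serves all masses.

Suppose that every signal has a mass template with $\Delta\theta=O(\sqrt{\mu_1})$ and $g_z(\Delta\theta,0)\le\mu_1$. This is a condition at the true sky position. Take the sky grid of Sec. V with mismatch $\mu_2$. We claim that every signal has a template in the product bank with

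$$
m\le\mu_1+\mu_2+O\!\left((\mu_1+\mu_2)^{3/2}\right), \tag{17}
$$

however large the cross terms between mass and sky are.

The proof rounds one factor at a time, as in Babai's nearest-plane method [20]. Choose the mass template first, and consider

$$
Q(\Delta n):=g_z(\Delta\theta,\Delta n)+\epsilon g_0(\Delta n).
$$

Its quadratic part is the positive definite form $q_z$ used to build the sky grid. If $\Delta n_0$ is its minimizer, then

$$
Q(\Delta n)=Q(\Delta n_0)+q_z(\Delta n-\Delta n_0),\qquad Q(\Delta n_0)\le Q(0)\le\mu_1 .
$$

In particular $\Delta n_0=O(\sqrt{\mu_1})$. The displaced position $\hat n+\Delta n_0$ lies in some patch, and $\hat n$ lies in the neighbourhood of that patch. Applying (13) at the displaced position gives a grid point with $q_z(\Delta n-\Delta n_0)\le\mu_2$. A change of chart alters the offsets only at second order, so (17) follows.

It remains to build a mass bank that works for all sky positions and polarizations. For a restricted waveform, $-k_Y$ and $\Gamma_Y$ are the mean and variance under $\mathbb E_Y$ of $\delta\Psi+2\pi f\,\delta t_Y$. At fixed sky position $\delta P=0$. Put $p_Y:=|z_Y|^2$. For any constant $\varphi$,

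$$
\|(1-P)Kz\|^2=\|(1-P)(K+\varphi)z\|^2\le\sum_Yp_Y(k_Y+\varphi)^2 .
$$

Inserting this in (7) gives

$$
g_z(\Delta\theta,0)\le\hat g_p(\Delta\theta):=\min_{\varphi,\Delta t}\sum_Yp_Y\,\mathbb E_Y\!\left[(\delta\Psi+2\pi f\Delta t-\varphi)^2\right]. \tag{18}
$$

The right-hand side is the single-detector metric [5], normalized to the loss of squared signal-to-noise ratio, for the PSD

$$
\frac1{S_p}=\sum_Y\frac{p_Y}{\sigma_Y^2S_Y}. \tag{19}
$$

It is concave in the probability vector $p$, so Secs. IV and V apply with $p$ in place of $\varrho$.

The prescription is therefore to choose, at each $\theta$, the weights $p$ that maximize $\det\hat g_p$. For two masses, an ordinary hexagonal bank for the PSD (19) with design mismatch $8\mu_1/9$ then achieves $\mu_1$, to leading order, for every sky position and polarization. The harmonic sum of Ref. [10] corresponds to $p_Y\propto\sigma_Y^2$.

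## VII. VERIFICATION

We now test the results where the metric can be evaluated by hand. Take restricted waveforms and PSDs that are proportional to one another, so that $\bar f$ and $b$ are common to all detectors. Let $\tau_Y:=-\vec r_Y\cdot\Delta\hat n/c$ and $T:=\operatorname{diag}(\tau_Y)$.

The part of $K$ common to all detectors drops out of (7). The part of $\delta\Psi$ that is linear in $f$ is absorbed by $\Delta t$. What remains is

$$
g_z=\hat g(\Delta\theta)+4\pi^2b^2\operatorname{Var}_p(\tau)+\big\|(1-P)(\delta P-2\pi i\bar fT)z\big\|^2, \tag{20}
$$

where $\hat g$ is the single-detector metric and $\operatorname{Var}_p$ is the variance with weights $p_Y$. The cross terms vanish here, in agreement with (17).

Next take three detectors in the long-baseline limit, where $\delta P$ is negligible and $V^\star=V^\circ$. Let $\nu$ be the unit normal to $W$, and put $p_Y:=\varrho_{YY}$. The sky part of the metric is

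$$
\frac{g_\varrho}{4\pi^2}=b^2\operatorname{Var}_p(\tau)+\bar f^2\,(PT\nu)^{\sf T}(\operatorname{Re}\varrho)(PT\nu). \tag{21}
$$

Each term has the form $\sum_ka_k(\tau_i-\tau_j)^2$, where $(i,j,k)$ are distinct. In the coordinates $(\tau_1-\tau_3,\tau_2-\tau_3)$, such a form has determinant $a_1a_2+a_2a_3+a_3a_1$.

Without the factors $b^2$ and $\bar f^2$, the first term has $a_k=p_ip_j$ and determinant $p_1p_2p_3$. The second has $a_i+a_j=\nu_k^2p_k$, so the mixed contribution is $\sum_kp_ip_j\nu_k^2p_k=p_1p_2p_3$. Finally, $\|PT\nu\|^2$ is the variance of $\tau$ with weights $\nu_Y^2$, which has determinant $(\nu_1\nu_2\nu_3)^2$. Thus

$$
\det\frac{g_\varrho}{4\pi^2}=b^2(b^2+\bar f^2)\,p_1p_2p_3+\bar f^4(\nu_1\nu_2\nu_3)^2\,{\det}_W\operatorname{Re}\varrho . \tag{22}
$$

The last factor is largest at $\varrho=P/2$. To bound the first term, put $\bar p_Y:=P_{YY}/2\le\frac12$ and let $\bar p_1$ be the smallest. Then $p_Y\le2\bar p_Y$ and $\bar p_2\bar p_3\ge(1-2\bar p_1)/4$. There are two cases.

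- If $\bar p_1\le\frac16$, then $p_1p_2p_3\le p_1(1-p_1)^2/4\le\bar p_1(1-2\bar p_1)^2/2\le2\bar p_1\bar p_2\bar p_3$.
- If $\bar p_1>\frac16$, then $\bar p_1\bar p_2\bar p_3\ge\frac1{36}$, while $p_1p_2p_3\le\frac1{27}$.

Hence, at every sky position,

$$
\det\bar g\le\det g^\star\le2\det\bar g. \tag{23}
$$

By Table I, the doubled average then needs between $1.25$ and $1.78$ times as many sky templates as our grid. In four dimensions it needs between $2.02$ and $2.87$ times as many. Doubling only the sky block of (20) would lower its coefficient to $0.715\,\bar V$, which still exceeds our $0.5\,V^\star\le0.708\,\bar V$.

Finally, take $\nu=(1,1,1)/\sqrt3$ and $\sum_Y\tau_Y=0$. Both terms of (22) are now largest at $P/2$, so

$$
g^\star=\bar g=\tfrac{2\pi^2}{3}(2b^2+\bar f^2)\|\tau\|^2 .
$$

This is the metric of the actual signal $z=(1,e^{2\pi i/3},e^{-2\pi i/3})/\sqrt3$. Relative to the lower bound, the template densities are $9/8$ and $1.49$ for our banks, and $2$ and $4.26$ for the doubled average.

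No other metric that dominates the sky family closes this gap. For $z=\tau=(1,-1,0)/\sqrt2$, (21) gives

$$
\frac{g_z(\tau)}{\bar g(\tau)}=\frac{3b^2+2\bar f^2}{2b^2+\bar f^2}>\frac32. \tag{24}
$$

The condition $\gamma\ge g_z$ is convex in $\gamma^{-1}$. Averaging $\gamma^{-1}$ over permutations of the detectors therefore keeps it dominating, makes it isotropic, and does not increase $\det\gamma$. Every dominating metric thus costs at least the factor (24).

The constant $9/8$ is also sharp for lattices. As $b/\bar f\to0$, the forms (21) with real $z$ tend to all the rank-one forms of trace $2$ relative to $g^\star$. By the last part of Appendix A, no lattice sparser than ours covers them all.

## VIII. CONCLUSION

We have reduced the family of coherent $\mathcal F$-statistic metrics to one metric, $g^\star$, which is computed from the components of Ref. [7] by a concave maximization in three variables. Hexagonal and $D_4$ lattices in this metric cover every inclination and polarization. Their sizes are within $9/8$ and $1.49$ of the minimum, apart from the ratio $V^\star/V^\circ$. Mass and sky banks can be built separately without assuming that the cross terms are small.

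The upper bound uses only a smooth signal space and the linearity of the mismatch in $zz^\dagger$. It therefore applies to other $\mathcal F$-statistic searches with these properties, including those for rotating neutron stars.

Several points remain open. Our guarantees are asymptotic in $\mu$, and we have not determined how small $\mu$ must be for a particular network. We have held the frequency band fixed and maximized continuously over time. The volumes (14) have yet to be evaluated for measured PSDs. We also do not know whether an arrangement other than a lattice can close the remaining gap in (15).

## Appendix A: Explicit lattice rounding rules

Fix $x$, and choose an origin, not necessarily a lattice point, relative to which $x$ has position $y$. Suppose that a random lattice point $v$, measured from the same origin, satisfies

$$
\mathbb E\,v=\tfrac12y,\qquad \mathbb E\,vv^{\sf T}=\tfrac14I. \tag{A1}
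$$

Then $\mathbb E\,(y-v)(y-v)^{\sf T}=\frac14I$, so $\mathbb E\,q(y-v)=\frac14\operatorname{tr}q$ for every $q$. Some lattice point does at least as well as this average, which proves (13).

Isotropic second moments around the holes of a lattice were used in Ref. [21] to study small changes of the quadratic form. Here we need (A1) at every point, in order to treat arbitrary forms.

**The hexagonal lattice.** Every point lies in a triangle formed by a lattice edge and the centroid of an adjacent lattice triangle. Put the origin at the midpoint of that edge, with the first axis along it. Then $|y_1|\le1/\sqrt3$ and $|y_2|\le1/3$. Assign the probabilities

$$
\tfrac38\pm\tfrac{\sqrt3}{4}y_1\ \text{ to }\ (\pm1/\sqrt3,\,0),\qquad \tfrac18\pm\tfrac14y_2\ \text{ to }\ (0,\pm1).
$$

These are four lattice points. The probabilities are nonnegative, sum to one, and satisfy (A1).

**The lattice $D_4$.** Put the origin at the point nearest to $x$ of the dual lattice $D_4^*=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$. Then $|y\cdot u|\le\frac12$ for each of the 24 unit vectors $u\in D_4^*$. Equivalently, $|y_k|\le\frac12$ and $\sum_k|y_k|\le1$.

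Suppose first that the origin is not in $D_4$. Then $D_4$ has eight points at positions $\pm u_1,\dots,\pm u_4$, where the $u_k$ are orthonormal vectors of $D_4^*$. For an integer origin they are $\pm e_k$. For a half-integer origin they are the vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ whose number of minus signs has one fixed parity. The probabilities $\frac18\pm\frac14\,y\cdot u_k$ at $\pm u_k$ are nonnegative and satisfy (A1).

Suppose instead that the origin is in $D_4$. The allowed $y$ form the convex hull of the signed permutations of $(\frac12,\frac12,0,0)$. For $y=(\frac12,\frac12,0,0)$, give probability $\frac12$ to $0$, and probability $\frac1{16}$ to each of the eight points $e_i\pm e_j$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. This satisfies (A1). Signed permutations preserve $D_4$ and give the other vertices. Since (A1) is linear in the probabilities and in $y$, mixtures give the whole hull.

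**Products.** The lattice $\mathbb Z$ clearly satisfies (13). For a product of two lattices that satisfy it, complete the square:

$$
q(x_1,x_2)=\tilde q(x_1)+q_{22}(x_2+Mx_1),\qquad \tilde q\le q_{11}.
$$

Round the first factor using $\tilde q$, and then the shifted second factor using $q_{22}$. The total is at most $\frac14(\operatorname{tr}q_{11}+\operatorname{tr}q_{22})$.

**Optimality.** Let $w\ne0$ belong to the dual of $L$, and choose $x$ with $w\cdot x=\frac12$. The rank-one form $q=ww^{\sf T}/|w|^2$ has trace one, and $q(x-v)\ge1/(4|w|^2)$ for all $v\in L$. So (13), even if imposed only on forms arbitrarily close to rank one, forces $|w|\ge1$.

The densest lattice packings in two and four dimensions [19] show that a lattice with no nonzero vector shorter than one has cell volume at least $\sqrt3/2$ and $1/2$, respectively. The cell volume of $L$ is the reciprocal of that of its dual. It is therefore at most $2/\sqrt3$ and $2$.

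## Appendix B: Lower bound on the number of templates

We assume the following.

1. $|\chi_Y|=1$ only if $\theta'=\theta$ and $t_Y'=t_Y$.
2. For almost every $\lambda$, no other sky position has both the same delays between detectors and the same plane $W$.

The first condition holds for non-spinning TaylorF2 waveforms. The functions of $f$ in the phase are linearly independent, and the Newtonian and 1.5 post-Newtonian coefficients determine the chirp mass and the symmetric mass ratio.

The second holds for non-coplanar sites, since the delays then determine $\hat n$. For coplanar sites the only competitor is the mirror image of $\hat n$. By analyticity, it is enough that $W$ differ at one mirror pair.

Let $\lambda_0$ be an interior point at which condition 2 holds, $D>0$, every detector has nonzero response, and $\max_z\det g_z>0$. Such points carry all of $V^\circ$. Fix $\epsilon>0$ and choose $z_0$ with

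$$
\sqrt{\det g_{z_0}}\ge(1-\epsilon)\max_z\sqrt{\det g_z}.
$$

By continuity we may take $\operatorname{Re}z_0$ and $\operatorname{Im}z_0$ to be linearly independent. They then span $W$, and no component of $z_0$ vanishes.

This signal, at $t=0$, is matched exactly only by the template $(0,\lambda_0)$. Indeed, $m=0$ in (5) forces $|\chi_Y|=1$ for every $Y$. Condition 1 then gives $\theta'=\theta$, equal arrival times and $\chi=1$. The second term of (5) gives $P'z_0=z_0$, and hence $W'=W$ because $P'$ is real. Condition 2 completes the claim. A template with $D=0$ does no better than one on the corresponding circle, whose plane contains its signal space.

For $\lambda$ near $\lambda_0$, consider the signals at $t=0$ with $z\propto P(\lambda)z_0$. The mismatch is continuous, and by the Riemann–Lebesgue lemma it tends to one uniformly as $|t'|\to\infty$. By compactness, only templates close to $(0,\lambda_0)$ can recover these signals with small mismatch. Since $G_{z_0}(\lambda_0)$ is positive definite, such templates satisfy

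$$
m\ge(1-\epsilon)\,G_{z_0}(\Delta t,\Delta\lambda)\ge(1-\epsilon)\,g_{z_0}(\Delta\lambda).
$$

Thus, for any sufficiently small closed ball $\mathcal B$ about $\lambda_0$ and all small $\mu$, the ellipsoids $g_{z_0}(\Delta\lambda)\le\mu/(1-\epsilon)$ about the templates must cover $\mathcal B$. By the definition of $\vartheta_d$, this takes at least

$$
(1-o(1))\,\frac{\vartheta_d}{\omega_d}\left(\frac{1-\epsilon}{\mu}\right)^{d/2}\operatorname{vol}(\mathcal B)\sqrt{\det g_{z_0}}
$$

templates, all within $O(\sqrt\mu)$ of $\mathcal B$.

The rest is the usual localization for coverings of Riemannian manifolds [22]. For small $\mathcal B$, the quantity $\operatorname{vol}(\mathcal B)\sqrt{\det g_{z_0}}$ is at least $1-2\epsilon$ times the contribution of $\mathcal B$ to $V^\circ$. Vitali's covering theorem supplies finitely many disjoint balls of this kind that carry all but $\epsilon$ of $V^\circ$. For small $\mu$ they use disjoint sets of templates. Adding the counts and letting $\epsilon\to0$ gives the first inequality of (15).

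## Appendix C: The ratio of the two volumes

Fix $w_1,w_2,w_3$ at their values for $\varrho^\star$. The remaining freedom in (10) is a segment

$$
G=E+sH,\qquad -1\le s\le1,
$$

where $H$ is proportional to $m^4$. Its endpoints are actual signals $z$ and $\bar z$.

Define the real matrices $X:=(1-P)\delta P$ and $Z:=(1-P)K$. Splitting (7) into its parts even and odd under $z\to\bar z$ gives

$$
E=\sum_Y|z_Y|^2\Gamma_Y+\|Xz\|^2+\|Zz\|^2,\qquad H=2\operatorname{Re}\left[(Xz)^\dagger\,iZz\right]. \tag{C1}
$$

If $\delta P$ is neglected, then $H=0$ and $V^\star=V^\circ$.

In general, let $\xi\le1$ be the least number with $\pm H\le\xi E$. For even $d$ we claim that

$$
\max_z\sqrt{\det g_z}\ \ge\ (1-\xi^2)^{d/4}\sqrt{\det g^\star}. \tag{C2}
$$

This is trivial if $\det g^\star=0$, if $\xi=1$, or if the maximizer $s^\star$ is an endpoint. Otherwise we may assume $0\le s^\star<1$, by exchanging $z$ and $\bar z$ if necessary.

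A time shift does not change $P$, so $H_{tt}=0$ and $\det g=\det(E+sH)/E_{tt}$. Let $x_0,\dots,x_d$ be the eigenvalues of $(1-s^\star)(E+s^\star H)^{-1}H$. Stationarity at $s^\star$ gives $\sum_kx_k=0$. Also,

$$
|x_k|\le\frac{(1-s^\star)\xi}{1-s^\star\xi}\le\xi .
$$

The determinant at $s=1$, divided by that at $s^\star$, is $\prod_k(1+x_k)$. Its logarithm is concave, so its minimum under these constraints is at a vertex. A vertex has $d/2$ entries equal to $\xi$, $d/2$ entries equal to $-\xi$, and one zero. The product there is $(1-\xi^2)^{d/2}$, which proves (C2).

For offsets in time and sky position only, $k_Y=-2\pi\bar f_Y\delta t_Y$ and $\Gamma_Y=4\pi^2b_Y^2\delta t_Y^2$. With $\beta:=\min_Yb_Y/\bar f_Y$, this gives $\sum_Y|z_Y|^2\Gamma_Y\ge\beta^2\|Zz\|^2$. Hence

$$
E\ge\|Xz\|^2+(1+\beta^2)\|Zz\|^2\ge\sqrt{1+\beta^2}\;|H|.
$$

So $\xi^2\le1/(1+\beta^2)$, and integrating (C2) gives (16). By (20), the same bound holds for masses and sky together when the waveform is restricted and the PSDs are proportional.

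For restricted waveforms, multiply all the $\vec r_Y$ by a factor $\Lambda$, and measure sky offsets in units of $1/\Lambda$. Then $K$ and $\Gamma_Y$ are unchanged, while $X=O(1/\Lambda)$ uniformly. Both rescaled volumes tend to the volume with $X=0$. That volume is positive for non-collinear sites and a nondegenerate single-detector metric, so $V^\star/V^\circ\to1$.

Where the limiting $g^\star$ is nondegenerate, $E$ is bounded below and $\xi=O(1/\Lambda)$. The two densities then agree up to a relative error $O(\Lambda^{-2})$.

## Appendix D: Sky positions with degenerate response

In the five-dimensional space of symmetric traceless tensors, let $\mathcal E$ be the subspace orthogonal to all the detector response tensors. The polarization tensors for direction $\hat n$ are the tensors $e$ with $e\hat n=0$. Thus $D(\hat n)=0$ exactly when one of them is a nonzero element of $\mathcal E$.

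A nonzero traceless $e$ with $\det e=0$ has eigenvalues $(\kappa,-\kappa,0)$. It is therefore a polarization tensor for exactly one pair $\pm\hat n$.

For a generic network of four or more detectors, $\mathcal E$ is zero or is spanned by a nonsingular tensor. Then $D>0$ everywhere.

For three independent response tensors, $\mathcal E$ is a plane, and the determinant restricted to it is a binary cubic. We call the network generic if this cubic has no multiple root. This holds for the three off-diagonal response tensors, for which $\mathcal E=\{\operatorname{diag}(x,y,-x-y)\}$. By analyticity it then holds for almost all detector orientations.

Such a cubic has one or three real roots. Two roots cannot share a direction, since the cubic would then vanish identically. So $D$ vanishes at two or six sky positions, and $\mathsf F$ has rank one at each.

Take coordinates $y\in\mathbb R^2$ centred on one of these positions. Choose a smooth basis $e_1(y),e_2(y)$ of polarization tensors with $e:=e_1(0)\in\mathcal E$. Let $R(\cdot)\in\mathbb R^3$ be the vector of detector responses to a tensor, weighted by $\sigma_Y$. Then $R(e_2(0))\ne0$, and $R(e_1(y))=J(y)y$ for a smooth matrix $J$.

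For $v\ne0$, the vector $J(0)v$ is never a multiple of $R(e_2(0))$. Otherwise $x:=\partial_ve_1-k\,e_2(0)$ would lie in $\mathcal E$ for some $k$. Differentiating $e_1\hat n=0$ gives

$$
x\hat n=-e\,\partial_v\hat n\ne0,\qquad \hat n\cdot x\hat n=0 .
$$

The first relation shows that $x$ is independent of $e$. The derivative of the determinant at $e$ along $x$ is $-\kappa^2\,\hat n\cdot x\hat n$, which vanishes by the second. So $e$ would be a multiple root, contrary to assumption.

With $y=r(\cos\phi,\sin\phi)$, it follows that

$$
W=\operatorname{span}\left\{J(y)(\cos\phi,\sin\phi)^{\sf T},\ R(e_2(y))\right\}
$$

is smooth through $r=0$. It is also invariant under $(r,\phi)\to(-r,\phi+\pi)$. These are the coordinates used in Sec. II.

At $r=0$ the plane rotates with $\phi$, so for some polarizations the metric diverges as $r^{-2}$ in ordinary sky coordinates. The signals from the degenerate position itself lie in every one of these planes. They are therefore covered by the banks of Sec. V.
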